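\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Exact Eigenvalue Threshold for $k$ Edge-Disjoint Spanning Trees when $2k-1$ is Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a}, Ostuni, Park, Potluri, Wakhare and Wong asked for the least possible second eigenvalue of a $d$-regular graph without $k$ edge-disjoint spanning trees. We determine it exactly when $2k-1$ is prime and $d\geq 2(2k-1)^{5/4}$: it is the largest root $\rho(k,d)$ of an explicit equation in Chebyshev polynomials. For $k\in\{2,3\}$ we obtain this for all $d\geq 2k$, with a unique extremal graph. For all $k\geq 2$ and $d\geq 2k$, we prove that $\rho(k,d)$ is a lower bound among graphs with at least $(2k-1)(d+1)$ vertices. When $2k-1$ is composite, we construct smaller graphs that go below $\rho(k,d)$, and we show that the gap is $O(k^{3/2}/d^3)$ for $d\geq 8k-4$.
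\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple $d$-regular graph with vertex set $V$, order $n$, adjacency matrix $A$ and eigenvalues $d=\lambda_1\geq\lambda_2\geq\dots\geq\lambda_n$. We write $e(X)$ for the number of edges inside $X\subseteq V$, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $r(X)=e(X,V\setminus X)$. The characteristic vector of $X$ is $\one_X$, and $J_X=\one_X\one_X^T$; the subscript is dropped when $X=V$. The sum of the entries of a vector $f$ over $X$ is $f(X)$.

Let $\sigma(G)$ be the largest number of edge-disjoint spanning trees in $G$. By the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, $\sigma(G)<k$ holds precisely when some partition of $V$ into non-empty parts $X_1,\dots,X_t$ has fewer than $k(t-1)$ edges between its parts. With $r_i=r(X_i)$, this condition reads
\begin{equation}\label{NWT}
\sum_{i=1}^t(2k-r_i)\geq 2k+2.
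\end{equation}

For $k\geq2$ and $d\geq2k$, let $\Lambda(k,d)$ be the infimum of $\lambda_2(G)$ over the $d$-regular graphs with $\sigma(G)<k$. In response to a question of Seymour, Cioab\u{a} and Wong \cite{CW} proved that
\begin{equation}\label{known}
d-\frac{2k-1}{d+1}\leq\Lambda(k,d)<d-\frac{2k-1}{d+3}
\end{equation}
for $k\in\{2,3\}$, and conjectured the lower bound for all $k$. Liu, Hong, Gu and Lai \cite{LHGL} proved the conjecture, even for graphs of minimum degree $d$. Cioab\u{a}, Ostuni, Park, Potluri, Wakhare and Wong \cite{COPPWW} extended the upper bound to all $k$ by means of graphs $\mathcal{G}_{k-1,d}$ of order $(2k-1)(d+1)$, whose characteristic polynomials they expressed through Chebyshev polynomials. They asked for the optimal threshold and the extremal graphs \cite[Section 6]{COPPWW}.

Let $T_j$ be the Chebyshev polynomial given by $T_j(\cosh\theta)=\cosh j\theta$. We define $\rho(k,d)$ as the largest real root $\lambda$ of
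\begin{equation}\label{rho}
(d-\lambda)(\lambda+3)=(2k-1)\left(1-\frac{T_{2k-3}\big(\frac{\lambda+1}{2}\big)}{T_{2k-1}\big(\frac{\lambda+1}{2}\big)}\right).
\end{equation}
The right side lies between $0$ and $2k-1$ for $\lambda>1$. Hence $d-1<\rho(k,d)<d$, and then $\rho(k,d)>d-\frac{2k-1}{d+2}$. Our first result holds for all values of the parameters.

\begin{theorem}\label{large}
Let $k\geq2$ and $d\geq2k$. Every $d$-regular graph $G$ with at least $(2k-1)(d+1)$ vertices and $\lambda_2(G)<\rho(k,d)$ has $k$ edge-disjoint spanning trees.
\end{theorem}

We prove this in Section \ref{large:sec}, where we also check that $\lambda_2(\mathcal{G}_{k-1,d})=\rho(k,d)$ when $2k-1$ is prime. For such $k$, our main result removes the assumption on the order.

\begin{theorem}\label{prime}
Let $2k-1$ be prime and $d\geq 2k$. If $k\in\{2,3\}$ or $d\geq2(2k-1)^{5/4}$, then
$$\Lambda(k,d)=\rho(k,d)=\lambda_2(\mathcal{G}_{k-1,d}),$$
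and every $d$-regular graph with $\sigma<k$ and $\lambda_2=\rho(k,d)$ has $(2k-1)(d+1)$ vertices. For $k\in\{2,3\}$, the only such graph is $\mathcal{G}_{k-1,d}$.
\end{theorem}

This gives the sharp form of both theorems of \cite{CW}. For $k=2$, the threshold is the largest root of $\lambda^3+(2-d)\lambda^2+(1-2d)\lambda+2d-3$, and the example $\mathcal{G}_d$ of \cite{CW} is the extremal graph. For $k=3$ and $d=10$, it is about $9.607$, whereas the example $\mathcal{H}_{10}$ of \cite{CW} has $\lambda_2\approx9.609$.

One might expect that $\Lambda(k,d)=\rho(k,d)$ always. We show that this fails whenever $2k-1$ is composite, and whenever $d$ is even and $2k\le d\leq3k-4$ (Proposition \ref{fail}). The two numbers are nevertheless close.

\begin{theorem}\label{general}
If $k\geq2$ and $d\geq4(2k-1)$, then
$$\rho(k,d)-\frac{4(2k-1)^{3/2}}{d^3}\leq\Lambda(k,d)\leq\rho(k,d).$$
\end{theorem}

For comparison, the interval in \eqref{known} has length of order $k/d^2$. Theorems \ref{prime} and \ref{general} are proved in Section \ref{small:sec}.

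Besides the Nash-Williams/Tutte Theorem, we use two standard facts. First, if $\lambda_2(G)\leq\lambda<d$, then $G$ is connected and $\lambda I-A$ is positive semidefinite on $\one^\perp$, so it is not negative definite on any plane (see \cite{BH}). Second, a non-empty set with $r(X)<d$ has at least $d+1$ vertices, because $r(X)\geq|X|(d+1-|X|)$. We abbreviate
$$N=2k-1,\quad s=2k-2,\quad D=d+1,\quad \rho=\rho(k,d),\quad \mu=d-\rho,\quad K=\rho I-A.$$
A part of a partition is \emph{light} if $r_i\leq N$. Light parts have at least $D$ vertices.

\section{Eigenvalue condition for graphs with at least $(2k-1)(d+1)$ vertices}\label{large:sec}

This section contains the proof of Theorem \ref{large} and the graphs that attain its bound. We show that a cut with at most $s$ edges is surrounded by $N$ disjoint layers of $s$ vertices, which are generated by a three-term recurrence as in the Lanczos method. Comparing the layers of two such cuts produces an eigenvector for $\rho$.

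For odd $p\geq3$ and real $x\geq4$, put $\beta_{p-1}=1$ and $\beta_i=1/(x-\beta_{i+1})$ for $0\leq i\leq p-2$. Define
$$\kappa=\kappa_p(x)=\frac{1+\beta_1}{x-1-\beta_1},\qquad \phi_0=\frac{-1}{x+2+\kappa},\qquad \phi_1=\beta_0(1+\phi_0),$$
and $\phi_{i+1}=(-1)^i\beta_i\phi_i$ for $1\leq i\leq p-2$. The next two lemmas are verified in Section \ref{calc:sec}.

\begin{lemma}\label{coef}
{\rm(a)} We have $0<\beta_i\leq\frac1{x-1}$ for $i\leq p-2$, $\frac1{x-1}<\kappa\leq\frac1{x-2}$, and
$$\frac{x+2}{x+2+\kappa}=1-\frac{T_{p-2}(x/2)}{T_p(x/2)}.$$

{\rm(b)} We have $1+\phi_0-\phi_1=-x\phi_0$ and $0<\phi_1<2|\phi_0|$.

{\rm(c)} Let $1\leq i\leq p-1$. Suppose that a matrix $B$ and vectors $w_0,\dots,w_{i+1}$ satisfy
\begin{equation}\label{rec}
Bw_0=w_0-w_1,\qquad Bw_j=(-1)^j(w_{j-1}-w_{j+1})
\end{equation}
for $1\leq j\leq i$. Then $g_i=\sum_{j=0}^i\phi_jw_j$ satisfies
$$(xI+B)g_i+w_0-w_1=\phi_i\big(\beta_iw_i-(-1)^iw_{i+1}\big).$$
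\end{lemma}

Unless stated otherwise, we take $p=N$ and $x=\rho+1=D-\mu$. Then $x>d\geq s+2$, and \eqref{rho} becomes
\begin{equation}\label{mu}
\mu(x+2+\kappa)=N,\qquad\text{that is,}\qquad \phi_0=-\mu/N.
\end{equation}

\begin{lemma}\label{num}
{\rm(a)} $\mu D>(N-\mu^2)\big(1-\frac{(2-\mu)^2}{2x}\big)$.

{\rm(b)} $(N-\mu^2)\frac{D+1}{D}\big(1-\frac{D+1}{ND}\big)\geq s$.

{\rm(c)} $N-\mu D<N/s$.

{\rm(d)} If $k=2$ or $d\geq2N$, then $\mu<1/2$. If $k=3$, then $\mu<3/5$. In all these cases, $\mu D>s$.
\end{lemma}

We begin with an estimate for one cut. The idea of refining a cut by the ends of its edges comes from work on edge-connectivity \cite{Ci,OPPY}.

\begin{lemma}\label{cut}
Let $X$ be a non-empty proper subset of $V$, $Z=V\setminus X$ and $r=r(X)$. Suppose that $\lambda_2(G)\leq d-\nu$ with $0<\nu<1$. If $W\subseteq X$ and $W'\subseteq Z$ are $r$-sets that contain all ends of the edges between $X$ and $Z$, then
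\begin{equation}\label{cut1}
r-\nu\frac{|X||Z|}{n}\geq\frac{r^2(2-\nu)^2}{2r(D-\nu)-2e(W)-2e(W')}>0.
\end{equation}
If $\lambda_2(G)\leq\rho$, then for every such $X$,
\begin{equation}\label{cut2}
r>(N-\mu^2)\frac{|X||Z|}{Dn}.
\end{equation}
\end{lemma}
\begin{proof}
The vectors $\one_X-\frac{|X|}n\one$ and $\one_W-\one_{W'}$ are orthogonal to $\one$. Under the form $(d-\nu)I-A$, their squares are the left side and the denominator in \eqref{cut1}, and their product is $r(2-\nu)>0$. So \eqref{cut1} is the Cauchy--Schwarz inequality. If $r\leq\min(|X|,|Z|)$, then $W$ and $W'$ exist, and \eqref{cut2} follows from \eqref{cut1} with $\nu=\mu$ and Lemma \ref{num}(a). Otherwise \eqref{cut2} holds because $N<D$.
\end{proof}

In the next two lemmas we assume that $\lambda_2(G)\leq\rho$ and $n\geq ND$. Then
$$S=K+\frac{\mu}{ND}J$$
is positive semidefinite.

\begin{lemma}\label{layers}
Suppose that $0<|X|\leq n/2$ and $r(X)\leq s$. Put $Z=V\setminus X$ and $B=J_X+\frac1sJ_Z-I-A$. Then $n=ND$, $|X|=D$ and $r(X)=s$. Moreover, there are disjoint $s$-sets $W_0\subseteq X$ and $W_1,\dots,W_s\subseteq Z$ with the following properties:
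\begin{enumerate}
\item the edges between $X$ and $Z$ form a perfect matching between $W_0$ and $W_1$;
\item the vectors $w_j=\one_{W_j}$ satisfy \eqref{rec} for $1\leq j\leq s-1$;
\item the vectors $h_i=\one_X+g_i$ satisfy $h_i^TSh_i\leq s\beta_i\phi_i^2$ for $1\leq i\leq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|X|\geq D$. If $|X|\geq D+1$, then \eqref{cut2} and Lemma \ref{num}(b) give $r(X)>s$. Thus $|X|=D$, and \eqref{cut2} gives $r(X)>(N-\mu^2)s/N>s-1$. So $r(X)=s$.

For a vector $g$, let $h=\one_X+g$ and
$$Q(g)=x\|g\|^2+h^TBh+sx\phi_0.$$
Expanding, with $B\one_X=(dI-A)\one_X$ and $\phi_0=-\mu/N$, we find
$$Q(g)-h^TSh=\Big(g(X)+\frac{\mu s}N\Big)^2+\frac1s\Big(g(Z)-\frac{\mu s}N\Big)^2-\frac{\mu}{ND}\,g(V)^2.$$
By Cauchy--Schwarz, the first two terms add up to at least $g(V)^2/N$. Therefore
\begin{equation}\label{Q}
Q(g)\geq h^TSh\geq0\quad\text{for all }g.
\end{equation}

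Let $W_0\subseteq X$ and $W_1\subseteq Z$ be the sets of ends of the edges between $X$ and $Z$. A vertex of $X\setminus W_0$ has closed neighborhood $X$, so its column in $B$ is zero. Hence $Bw_0=B\one_X$, $w_0^TBw_0=s$ and $w_1^TBw_0=-s$. Also $w_1^TBw_1\leq|W_1|^2/s-|W_1|\leq0$. By Lemma \ref{coef}(b) and $1+\phi_0=(x-\beta_1)\phi_1$,
\begin{align*}
0\leq Q(\phi_0w_0+\phi_1w_1)&\leq x|W_0|\phi_0^2+x|W_1|\phi_1^2+s(1+\phi_0)(1+\phi_0-2\phi_1)+sx\phi_0\\
&=s\beta_1\phi_1^2-x(s-|W_0|)\phi_0^2-x(s-|W_1|)\phi_1^2.
\end{align*}
Since $s\beta_1<1$ and $x\phi_0^2>\phi_1^2$, we get $|W_0|=|W_1|=s$. This proves property 1, and $B\one_X=Bw_0=w_0-w_1$.

Suppose that $W_0,\dots,W_i$ have been found, where $1\leq i\leq s$, and that \eqref{rec} holds for $j<i$. Define the vector $w=w_{i+1}$ by \eqref{rec} with $j=i$. It has integer entries, because $Bw_i=\one_Z-w_i-Aw_i$, and it vanishes on $X$ by property 1. The symmetry of $B$ gives $w^Tw_j=0$ for $j<i$, and we have $-(-1)^iw^Tw_i=w_i^TBw_i=-2e(W_i)$. By Lemma \ref{coef}(b), $\one_X^TBh_i=-sx\phi_0$. Hence Lemma \ref{coef}(c) yields
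$$Q(g_i)=g_i^T(xg_i+Bh_i)=\phi_i^2\big(s\beta_i-2e(W_i)\big).$$
With \eqref{Q}, this proves property 3 for $i$.

It remains to construct $W_{i+1}$ when $i<s$. In that case $s\beta_i<1$, so $e(W_i)=0$ and $w$ vanishes on $W_i$. For $U\subseteq Z\setminus W_i$, the quadratic polynomial $c\mapsto Q(g_i+c\one_U)$ is non-negative. Its discriminant shows that
\begin{equation}\label{disc}
w(U)^2\leq s\beta_i|U|\Big(x-1+\frac{|U|}s\Big)<(s+1)|U|\qquad\text{if }1\leq|U|\leq s+1,
\end{equation}
since $\beta_i\leq\frac1{x-1}<\frac1{s+1}$. In particular, $w$ has at most $s$ positive entries. Let $U$ be the set of their positions. Now $w(V)=s-(-1)^i(n-ND)$. This is at least $s$ when $i=1$, and it equals $s$ for every $i$ once $n=ND$ is known. So $w(U)\geq w(V)\geq s$, and \eqref{disc} forces $|U|=w(U)=w(V)=s$. Thus $w=\one_U$, and the step $i=1$ gives $n=ND$. As $w$ is orthogonal to $w_0,\dots,w_i$, we may take $W_{i+1}=U$.
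\end{proof}

\begin{lemma}\label{two}
If two disjoint sets $X$ and $X'$ satisfy the hypothesis of Lemma \ref{layers}, then $\lambda_2(G)=\rho$.
\end{lemma}
\begin{proof}
Primes mark the objects attached to $X'$. Let $\Omega=W_0\cup\dots\cup W_s$, define $w_{s+1}$ by \eqref{rec}, and put $\zeta=w_s-w_{s+1}$. Adding the relations \eqref{rec} gives $\zeta=B\one_\Omega$, so
\begin{equation}\label{zeta}
\zeta=\one_Z-w_{s-1}-Aw_s=s\one-(A+I)\one_\Omega.
\end{equation}
By Lemma \ref{coef}(c), $xg_s+Bh_s=\phi_s\zeta$. Since $B\one=0$, this implies $g_s(V)=0$, and hence $g_s(Z)=-g_s(X)=\mu s/N$. Using $S=xI+B-J_X-\frac1sJ_Z+\frac\mu{ND}J$, we obtain $Sh_s=\phi_s\zeta$. As $h_s^TSh_s\leq s\phi_s^2$, Cauchy--Schwarz gives
\begin{equation}\label{CS}
(\zeta^Tf)^2\leq s\,f^TSf\quad\text{for all }f.
\end{equation}

We first show that
\begin{equation}\label{meet}
|W_i\cap X'|=|W_i\cap W_0'|=1\qquad(1\leq i\leq s).
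\end{equation}
Let $c_i=|W_i\cap X'|$ and $Y=X'\setminus W_0'$, so that $|Y|\geq3$. On $Y$ we have $w_0=w_1=0$ and $Bw_i=1-c_i$ for $1\leq i\leq s$. By \eqref{rec}, each $w_i$ is constant on $Y$. If $Y\subseteq W_i$ with $i<s$, then \eqref{rec} gives $c_i=1<|Y|$, which is absurd. So either $Y\subseteq W_s$ and $c_s\geq3$, or $Y\cap\Omega=\emptyset$ and $c_1=\dots=c_{s-1}=1$. We have $A\one_{X'}=d\one_{X'}-w_0'+w_1'$. If $c_s\geq2$, the first formula in \eqref{zeta} gives
$$\zeta(X')\leq D-c_{s-1}-(d-1)c_s\leq2-d\leq-s.$$
If $c_s=0$, the second gives $\zeta(X')\geq sD-(s-1)D+(s-1)-s=d$. Both contradict \eqref{CS}, because $\one_{X'}^TS\one_{X'}=\frac sN(N-\mu D)<1$ by Lemma \ref{num}(c). This proves \eqref{meet}, and it follows that $\zeta$ vanishes on $Y$. The same holds with $X$ and $X'$ exchanged.

Next we show that $\Omega=\Omega'$. For $0\leq i,j\leq s$, let
$$E_{ij}=|W_i\cap W_j'|-1+\delta_{ij}.$$
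The entries of $E$ are integers that are at least $-1$, its diagonal is non-negative, its column sums are at most $0$, and its column $0$ vanishes. Let $C$ be the symmetric tridiagonal matrix with diagonal $(1,0,\dots,0,-1)$ and $C_{i,i+1}=(-1)^{i+1}$. Then $Bw_i=\sum_lC_{il}w_l+\delta_{is}\zeta$, and the row sums of $C$ are zero. By \eqref{meet} and its counterpart, $w_i^T(J_X+\frac1sJ_Z)w_j'$ is $0$, $s$ or $s-1$ according as two, one or none of $i,j$ are zero. Hence $w_i^TBw_j'=w_i^TB'w_j'$. With $z_j=\zeta^Tw_j'$, this says that
\begin{equation}\label{wave}
(EC-CE)_{ij}=\delta_{is}z_j\qquad(0\leq i\leq s,\ 0\leq j<s).
\end{equation}

Suppose that $E\neq0$, and let $u$ be the least value of $i+j$ with $E_{ij}\neq0$. For $i,j<s$ with $i+j=u-1$, equation \eqref{wave} gives $|E_{i+1,j}|=|E_{i,j+1}|$. So all entries with index sum $u$ are non-zero, and therefore $u=s+m$ with $1\leq m\leq s$. The only non-zero entry of column $m$ is $E_{sm}$. It must be $-1$, so $m<s$. In column $m+1$, only the last two entries can be non-zero, so $|E_{s,m+1}|\leq1$. Now \eqref{wave} yields
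$$z_j=0\ \ (j<m-1),\qquad|z_{m-1}|=1,\qquad|z_m|\leq2.$$
Since $\zeta(X')=z_0$, we have $\zeta^Th_m'=(1+\phi_0)z_0+\sum_{j=1}^m\phi_jz_j$. Hence
$$|\zeta^Th_m'|\geq|\phi_m|\Big(\frac1{\beta_{m-1}}-2\Big)=|\phi_m|(x-\beta_m-2)>|\phi_m|\Big(s-\frac13\Big).$$
By \eqref{CS} and property 3 of Lemma \ref{layers}, $(s-\frac13)^2<s^2\beta_m<s$. This is false for $s\geq2$.

Thus $E=0$, which implies $\Omega=\Omega'$. By \eqref{zeta}, $\zeta=\zeta'$, and so $S(h_s-h_s')=0$. The vector $h_s-h_s'$ is orthogonal to $\one$ and equals $-1$ on $Y$. It is therefore an eigenvector of $A$ for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Assume that $n\geq ND$, $\lambda_2(G)\leq\rho$ and $\sigma(G)<k$. We prove that
\begin{equation}\label{equality}
n=ND\quad\text{and}\quad\lambda_2(G)=\rho.
\end{equation}
Take a partition satisfying \eqref{NWT}, and let $\ell$ be its number of light parts.

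{\bf Case 1.} Some edge cut has at most $s$ edges.

By Lemma \ref{layers}, $n=ND$, and each such cut has exactly $s$ edges and a side of size $D$. In particular, $\ell\leq N$. If $b$ parts have $r_i=s$, then \eqref{NWT} gives $\ell+b\geq N+3$, so $b\geq3$. None of these $b$ parts can have size $n-D$, so they all have size $D$, and Lemma \ref{two} applies.

{\bf Case 2.} Every edge cut has at least $N$ edges.

We derive a contradiction. Here $\ell\geq N+3$, and every light part has $r_i=N$. As $N$ is odd, so are $d$ and the sizes of the light parts. Thus each light part has size $d+2$ or at least $d+4$. Also $x>d\geq N+2$, which gives $\mu\kappa<\frac{N}{x^2-4}<\frac1{x+2}$. By \eqref{mu},
$$\Sigma:=N+(d+2-N)\frac{x+2}{x+1}=x+2-\frac{\mu\kappa}{x+1},\qquad d+2<\Sigma<d+3.$$
Let $b_v$ be the number of neighbors of $v$ outside its part. If $|X_i|=d+2$, then $v\in X_i$ has degree $1+b_v$ in the complement of $G[X_i]$. So every vector $f$ supported on $X_i$ satisfies
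\begin{equation}\label{diag}
f^TKf\leq\sum_{v\in X_i}(x+1+b_v)f(v)^2-f(X_i)^2.
\end{equation}

Each light part $X_i$ supports a vector $f_i$ that equals $1$ wherever $b_v>0$ in $X_i$, and for which
\begin{equation}\label{fi}
f_i(V)\geq\Sigma,\qquad f_i^TKf_i+\frac\mu n\big(f_i(V)-\Sigma\big)^2<\frac1x.
\end{equation}
Indeed, if $|X_i|=d+2$, let $f_i$ be $1$ on an $N$-subset containing the vertices with $b_v>0$, and $\frac{x+2}{x+1}$ on the rest of $X_i$. Then $f_i(V)=\Sigma$, and \eqref{diag} gives $f_i^TKf_i\leq\Sigma(x+2-\Sigma)<\frac1{x+1}$. If $|X_i|=d+2+\Delta$ with $\Delta\geq2$, let $f_i=\one_{X_i}$. Then the second expression in \eqref{fi} is at most $N-\mu(d+2)-\mu\Delta(1-\frac\Delta n)\leq N-\mu(d+3)<\mu\kappa$.

Call two light parts $X_i,X_j$ \emph{twins} if $e(X_i,X_j)=0$. Since $\ell\geq N+3$, every light part has a twin. We claim that a vertex outside two twins has equally many neighbors in each. If not, then since $r_i=r_j$, some outside vertex $v$ has more neighbors in $X_i$ and some outside vertex $v'$ has more in $X_j$. For $f=f_i-f_j+\frac1x(\one_{\{v\}}-\one_{\{v'\}})$, inequality \eqref{fi} gives
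$$f^TKf+\frac\mu nf(V)^2<\frac2x-\frac4x+\frac{2\rho+2}{x^2}=0.$$
But $K+\frac\mu nJ$ is positive semidefinite. This proves the claim.

Suppose that a light part $X_i$ is joined to a light part $X_j$. The claim, applied to $X_j$ and a twin of $X_j$, shows that some $v\in X_i$ has $b_v\geq2$. Then $X_i$ supports a vector $f$ with $f^TKf<0$. For $|X_i|\geq d+4$, take $f=\one_{X_i}$. For $|X_i|=d+2$, take $f(v)=1/(x+1+b_v)$. Then
$$f(X_i)=1+\frac1{(x+1)(x+2)}\Big(\sum_{v\in X_i}\frac{b_v(b_v-1)}{x+1+b_v}-\mu\kappa\Big)>1,$$
and \eqref{diag} gives $f^TKf\leq f(X_i)-f(X_i)^2<0$. A twin of $X_i$ is also joined to $X_j$, so it supports such a vector as well. These two vectors span a plane on which $K$ is negative definite, which is impossible.

So the light parts are pairwise twins, and some vertex of a part $X_m$ that is not light has a neighbor in each of them. Then $r_m\geq\ell$, and the left side of \eqref{NWT} is at most $\ell+(2k-\ell)=2k$, a contradiction.
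\end{proof}

We now describe the examples. Write $N=pq$ with $p$ prime, and take disjoint cliques $X_u$ of size $D$ for $u\in\mathbb{Z}_p$. In $X_u$, label $q(p-1)\le s$ vertices as $(u,v,c)$, where $v\in\mathbb{Z}_p\setminus\{0\}$ and $c\in\mathbb{Z}_q$. Let $M$ be the matching that pairs $(u,v,c)$ with $(u+v,-v,c)$. Let $F$ be the matching that pairs $(u,v,0)$ with $(u,-v,0)$, and $(u,v,c)$ with $(u,v,-c)$ for $c\neq0$. Deleting $F$ and adding $M$ gives a $d$-regular graph $\mathcal{G}(p,q,d)$. It has $N(p-1)/2<k(p-1)$ edges between the sets $X_u$, so $\sigma<k$. For $q=1$, it is the graph $\mathcal{G}_{k-1,d}$ of \cite{COPPWW}.

\begin{lemma}\label{example}
If $y\in(d,D)$ satisfies
\begin{equation}\label{y}
D-y=\frac{p}{y+2+\kappa_p(y)}+\frac{N-p}{y+2},
\end{equation}
then $\lambda_2(\mathcal{G}(p,q,d))=y-1$. In particular, $\lambda_2(\mathcal{G}_{k-1,d})=\rho$ when $N$ is prime.
\end{lemma}
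\begin{proof}
Identify the matchings with their adjacency matrices and let $B=F-M$. Then $B\one=0$, $\|B\|\leq2$ and $A=\sum_uJ_{X_u}-I-B$. So at most $p$ eigenvalues of $A$ exceed $1$.

Let $W_{2j}=\{(jv,v,0):v\neq0\}$ and $W_{2j-1}=\{(jv,-v,0):v\neq0\}$. Their characteristic vectors satisfy \eqref{rec}, and $W_p=W_{p-1}$. Since $p$ is prime, each of $W_1,\dots,W_{p-1}$ meets each $X_u$ with $u\neq0$ exactly once. Let $g$ be $1$ at the vertices $(0,v,c)$ and $-1$ at the vertices $(v,-v,c)$ for $c\neq0$, and $0$ elsewhere. Then $Bg=2g$ and $B\one_{X_0}=w_0-w_1+g$. By Lemma \ref{coef}(c), with $y$ in place of $x$, the vector
$$f=\one_{X_0}-\frac1p\one+g_{p-1}-\frac{g}{y+2}$$
satisfies $(yI+B)f=y(\one_{X_0}-\frac1p\one)$. In particular $f(V)=0$. By \eqref{y}, $f(X_0)=y(1-\frac1p)$. The other sums $f(X_u)$ are equal to one another, hence to $-y/p$. It follows that $Af=(y-1)f$. The sums $f(X_u)$ show that the translates of $f$ under $\mathbb{Z}_p$ span at least $p-1$ dimensions. So $d$ and $y-1$ account for all eigenvalues above $1$.
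\end{proof}

\section{Eigenvalue condition for graphs of any order}\label{small:sec}

In this section we treat graphs with fewer than $ND$ vertices and prove Theorems \ref{prime} and \ref{general}. We then show that Theorem \ref{prime} needs both primality and a lower bound on $d$. The first lemma adapts a counting argument from \cite{LHGL}.

\begin{lemma}\label{parts}
Let $k\leq3$ or $d\geq2N$. Suppose that $\lambda_2(G)\leq\rho$ and $n<ND$. In a partition satisfying \eqref{NWT}, every part has $r_i\leq2N$ and $|X_i|\geq D$. In particular, $t<N$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_\ell$ be the light parts, so $\ell<N$. Put $a_i=N-r_i$, and let $a_1$ be the largest of these numbers. By Lemma \ref{num}(d), $\one_{X_i}^TK\one_{X_i}=r_i-\mu|X_i|<1-a_i$ for $i\leq\ell$. As $K$ is not negative definite on a plane, $e(X_i,X_j)\geq\min(a_i,a_j)$ for distinct light parts. Hence
$$\sum_{i\leq\ell}(2k-r_i)=\ell+\sum_{i\leq\ell}a_i\leq\ell+a_1+r_1=\ell+N.$$
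By \eqref{NWT}, every other part has $r_i\leq N+\ell-2\leq2N-3$. This is less than $d$ if $k=2$ or $d\geq2N$, and then we are done.

Let $k=3$, and suppose that some $r_i\geq d\geq6$. Then $\ell\in\{3,4\}$, and \eqref{cut2} gives $r_j>\frac23(5-\mu^2)>3$ for each light part. By \eqref{NWT}, $\ell=4$ and $r_1=\dots=r_4=4$. These four parts are pairwise joined, so at most four edges leave their union. Its non-empty complement thus has at least $D$ vertices, contrary to $n<5D$.
\end{proof}

Fix a partition as in Lemma \ref{parts}. If $X$ is a union of $j$ parts, where $0<j<t$, let
$$R(X)=\frac{t\,r(X)}{j(t-j)}.$$
Since all parts have at least $D$ vertices, \eqref{cut2} gives
\begin{equation}\label{crude}
R(X)>N-\mu^2.
\end{equation}
For large $k$ we can do better by counting the edges inside $W$ and $W'$.

\begin{lemma}\label{fine}
Let $d\geq4N$, $\eta=4N^{3/2}/d^2$ and $0\leq\gamma\leq\eta/d$. If $\lambda_2(G)\leq\rho-\gamma$, then $R(X)>N-\eta+\gamma d$.
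\end{lemma}
\begin{proof}
Write $R=R(X)$, $r=r(X)$, $Z=V\setminus X$, $j'=t-j$ and $\nu=\mu+\gamma$. We have $\frac N{d+4}<\mu<\frac N{d+2}$, and so $\frac N{d+4}<\nu<\frac Nd$. We may assume that $R\leq N$. Then $r<D\min(j,j')$, and there are sets $W,W'$ as in Lemma \ref{cut}.

For a part $X_i\subseteq X$, let $c_i=|W\cap X_i|$ and $\Delta_i=|X_i|-D$. A vertex of $X_i$ with $b$ neighbors outside $X_i$ is non-adjacent to $\Delta_i+b$ other vertices of $X_i$. So $2e(W\cap X_i)\geq c_i(c_i-1-\Delta_i)-r_i$, which implies
$$2e(W\cap X_i)+c_i+2N\geq\max(c_i-\Delta_i,0)^2.$$
Let $\xi=\min(|X|-jD,r)/j$. Summing over the parts and using convexity, we get $2e(W)+r+2Nj\geq(r-j\xi)^2/j\geq r^2/j-2r\xi$. Since also $e(W)\geq0$,
$$\frac{r^2}j-2e(W)\leq2r\xi+r+\min\Big(2Nj,\frac{r^2}j\Big)\leq r\big(2\xi+1+\sqrt{2N}\big).$$
The same holds for $W'$, with $j'$ and the corresponding number $\xi'$. Put $L=2\sqrt{2N}-2$ and $P=2(D-\nu)+4-R+L$. As $r/j+r/j'=R$, the denominator in \eqref{cut1} is at most $r(P+2\xi+2\xi')$. Moreover $\xi,\xi'\leq N$, so
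$$\frac t{jj'}\cdot\frac{|X||Z|}n\geq\frac{t(D+\xi)(D+\xi')}{tD+j\xi+j'\xi'}\geq D+\frac{D(\xi+\xi')}{t(D+N)}\geq D+\frac{4(\xi+\xi')}{5N}.$$
Thus \eqref{cut1} gives
$$R-\nu D-\frac{4\nu}{5N}(\xi+\xi')\geq\frac{R(2-\nu)^2}{P+2\xi+2\xi'}\geq\frac{R(2-\nu)^2}P-\frac{8N}{P^2}(\xi+\xi').$$
We have $P\geq\frac74(d+3)$, whence $\frac{8N}{P^2}<\frac{2}{3(d+4)}<\frac{4\nu}{5N}$. So the terms in $\xi+\xi'$ can be dropped. With $R_0=\nu(D+2-\nu)$, we obtain
$$0\leq P(R-\nu D)-R(2-\nu)^2=(R-R_0)(2D-R)+L(R-\nu D).$$
If $R<R_0$, then $R-\nu D<2\nu$. In any case, therefore,
$$R\geq R_0-\frac{2\nu L}{2D-R}\geq R_0-\frac{8NL}{7d^2}.$$
By \eqref{mu}, $R_0\geq N-\mu\kappa+\gamma d$, and $\mu\kappa<N/(x^2-4)<N/d^2$. The lemma follows because $1+\frac87L<4\sqrt N$.
\end{proof}

In the other direction, some union of parts has a small boundary. We find it with the maximum adjacency ordering of Nagamochi and Ibaraki \cite{NI}.

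\begin{lemma}\label{greedy}
For some $j$ with $0<j<t$, there is a union $X$ of $j$ parts with $R(X)\leq\frac tj\big\lfloor\frac{Nj}t\big\rfloor$.
\end{lemma}
\begin{proof}
Suppose not. Start with any part, and repeatedly choose a part with the most edges to those already chosen. When $j$ parts have been chosen, more than $(t-j)\lfloor Nj/t\rfloor$ edges leave their union. So the next part has at least $\lfloor Nj/t\rfloor+1$ edges to it. The bounds for $j$ and $t-j$ add up to at least $N+1=2k$. Hence there are at least $k(t-1)$ edges between the parts, contrary to \eqref{NWT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
Let $\sigma(G)<k$ and $\lambda_2(G)\leq\rho$, and suppose that $n<ND$. Take $X$ and $j$ from Lemma \ref{greedy}. As $N$ is prime and $0<j<t<N$, the number $t$ does not divide $Nj$. Therefore
$$R(X)\leq N-\frac1j<N-\frac1N.$$
If $N>16$, then $d\geq4N$ and $\eta\leq1/N$, and Lemma \ref{fine} with $\gamma=0$ gives a contradiction. If $7\leq N\leq16$, then $d\geq N^{3/2}$, so $\mu^2<1/N$, against \eqref{crude}. The same applies to $N=3$, where $\mu<1/2$. If $N=5$, then $\frac tj\lfloor\frac{5j}t\rfloor\leq\frac92$ for $0<j<t\leq4$, while \eqref{crude} gives $R(X)>5-\frac9{25}$.

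Hence $n\geq ND$, and \eqref{equality} shows that $n=ND$ and $\lambda_2(G)=\rho$. With Lemma \ref{example}, this proves everything except uniqueness.

Let $k\leq3$. We are in Case 1 of the proof of Theorem \ref{large}, so $\ell+b\geq N+3$ and $b\leq\ell\leq N$. If $\ell=N$, then all parts have size $D$, so all $r_i$ are even and equal to $s$. Otherwise $N=5$ and $\ell=b=4$. By \eqref{meet}, exactly one edge joins any two of these four parts, so the other $D$ vertices form a set with $r=4$. In both cases, $V$ splits into $N$ sets to which Lemma \ref{layers} applies, with one edge between any two.

The edges between these sets and the non-edges inside them form perfect matchings $M$ and $F$ on the same $Ns$ vertices. Consider the layers of one of the sets. By \eqref{meet}, they cover these $Ns$ vertices, and $Bw_i=(F-M)w_i$. So \eqref{rec} shows that $W_1=M(W_0)$, $W_2=F(W_1)$, and so on up to $W_s$, which leaves $M(W_s)=W_s$. Thus a cycle of $M\cup F$ that leaves a set first returns to it after exactly $N$ edges of $M$. Since no two sets are joined twice, these cycles correspond to a decomposition of $K_N$ into Hamilton cycles, and this decomposition determines $G$. For $N\in\{3,5\}$, it is unique up to isomorphism.
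\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $\sigma(G)<k$ and $\lambda_2(G)\leq\rho-4N^{3/2}/d^3$. By Theorem \ref{large}, $n<ND$. Lemma \ref{fine} with $\gamma=\eta/d$ gives $R(X)>N$ for all $X$, which contradicts Lemma \ref{greedy}. The upper bound comes from Lemma \ref{example} if $N$ is prime, and from the next proposition otherwise.
\end{proof}

\begin{proposition}\label{fail}
Let $k\geq 2$ and $d\geq2k$. If $2k-1$ is composite, or if $d$ is even and $d\leq3k-4$, then $\Lambda(k,d)<\rho(k,d)$.
\end{proposition}
\begin{proof}
First let $N=pq$ with $p$ prime and $q\geq3$. At $y=d$, the left side of \eqref{y} is the larger one. At $y=x$, the left and right sides are
$$\frac1{x+2}\Big(N-\frac{N\kappa_N(x)}{x+2+\kappa_N(x)}\Big)\quad\text{and}\quad\frac1{x+2}\Big(N-\frac{p\,\kappa_p(x)}{x+2+\kappa_p(x)}\Big).$$
The right side is now larger, because $N\geq3p$ and $\kappa_p(x)<\frac32\kappa_N(x)$ by Lemma \ref{coef}(a). So \eqref{y} has a root in $(d,x)$, and $\lambda_2(\mathcal{G}(p,q,d))<\rho$.

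Now let $N$ be prime, and let $d\leq3k-4$ be even. In $H=\mathcal{G}_{k-1,d}$, contract $X_0$ to a vertex $z$ of degree $s$. In each of $(d-s)/2$ other sets $X_u$, choose two unlabeled vertices $v,v'$ and replace the edge $vv'$ by $vz$ and $v'z$. The resulting graph $G$ is simple and $d$-regular. It has $\binom N2+d-s<k(N-1)$ edges between its $N$ parts, so $\sigma(G)<k$.

Suppose that $G$ has an eigenvector $f\perp\one$ with eigenvalue at least $\rho$. Each chosen pair has equal neighborhoods, so $f(v)=f(v')$. Extend $f$ to $H$ by the value $f(z)$ on $X_0$, and subtract the mean $c$ of this extension to get a vector $g$. Then
$$\mu\|g\|^2\leq\sum_{ab\in E(H)}(g(a)-g(b))^2\leq\mu\|f\|^2,\qquad\|g\|^2\geq\|f\|^2+d(f(z)-c)^2.$$
So $g$ is an eigenvector of $H$ for $\rho$ that vanishes on $X_0$. The eigenvalue equation on $W_0$ shows that it vanishes on $W_1$ too, hence at some vertex of every $X_u$. Now $xg+(F-M)g$ is equal to $g(X_u)$ throughout $X_u$. Evaluating at a zero of $g$ gives $|g(X_u)|\leq2\|g\|_\infty$. Evaluating where $|g|$ is largest then gives $x\leq4$, a contradiction.
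\end{proof}

\section{Final Remarks}

For $d\geq2(2k-1)^{5/4}$, our results show that $\Lambda(k,d)=\rho(k,d)$ if and only if $2k-1$ is prime. We have not found the exact value of $\Lambda(k,d)$ when $2k-1$ is composite, and we do not claim that the graphs $\mathcal{G}(p,q,d)$ are extremal in that case. By Theorem \ref{large}, only graphs with fewer than $(2k-1)(d+1)$ vertices remain to be considered.

When $2k-1$ is prime, the exponent $5/4$ comes from the factor $\sqrt N$ lost in Lemma \ref{fine}. Proposition \ref{fail} shows that the condition on $d$ cannot be relaxed to $d\geq ck$ with $c<3$. We expect that a linear condition suffices.

\begin{conj}
There is a constant $c$ such that $\Lambda(k,d)=\rho(k,d)$ whenever $2k-1$ is prime and $d\geq ck$.
\end{conj}

It would also be interesting to know whether Theorem \ref{large} extends to graphs of minimum degree $d$, as the lower bound in \eqref{known} does.

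\section{Calculations for Lemmas \ref{coef} and \ref{num}}\label{calc:sec}

\subsection{Proof of Lemma \ref{coef}}

The bounds on $\beta_i$ follow by downward induction, and $0<\beta_1\leq\frac1{x-1}$ gives those on $\kappa$. From $\beta_0=1/(x-\beta_1)$ we get
$$x+1+\kappa=\frac x{1-\beta_0}.$$
Hence $(1+\phi_0)(1-\beta_0)=-x\phi_0$ and $\phi_1/|\phi_0|=x/(x-1-\beta_1)<2$, which is (b).

Write $x=2\cosh\theta$ and $c_i=\cosh\big((p-i-\frac12)\theta\big)$. Then $c_p=c_{p-1}$ and $c_{i-1}+c_{i+1}=xc_i$, so $\beta_i=c_{i+1}/c_i$. Therefore
$$x+2+\kappa=\frac{c_{-1}+c_0}{c_0-c_1}=\frac{\cosh(p\theta)\cosh(\theta/2)}{\sinh((p-1)\theta)\sinh(\theta/2)}.$$
As $x+2=4\cosh^2(\theta/2)$, we obtain
$$\frac{x+2}{x+2+\kappa}=\frac{2\sinh\theta\,\sinh((p-1)\theta)}{\cosh(p\theta)}=1-\frac{\cosh((p-2)\theta)}{\cosh(p\theta)},$$
which completes (a).

For $i=1$, the left side in (c) is
$$(x\phi_0+1+\phi_0-\phi_1)w_0+(x\phi_1-1-\phi_0)w_1+\phi_1w_2=\phi_1(\beta_1w_1+w_2).$$
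Passing from $i$ to $i+1$ adds $\phi_{i+1}\big(xw_{i+1}-(-1)^i(w_i-w_{i+2})\big)$. This cancels the term in $w_i$, and the coefficient of $w_{i+1}$ becomes $\phi_{i+1}(x-1/\beta_i)=\phi_{i+1}\beta_{i+1}$. \qed

\subsection{Proof of Lemma \ref{num}}

Recall that $0<\mu<1$, $x>4$ and $N-\mu^2=\mu(x+2+\kappa-\mu)$.

(a) Let $c=(2-\mu)^2/2$, so that $\mu+c=2-\mu+\mu^2/2\geq3/2$. Since
$$\frac{D}{1-c/x}=x+2-\mu+\frac{\mu^2}2+\frac{c(\mu+c)}{x-c},$$
it suffices to show that the last two terms add up to more than $\frac1{x-2}$. Their sum, multiplied by $x-2$, is at least $\mu^2+\frac38(2-\mu)^2\geq\frac{12}{11}$.

(b) With $\alpha=1-\frac{D+1}{sD}$, the claim is equivalent to $(N-\mu^2)\alpha/D\geq\mu^2$. So it suffices to prove that $\alpha(D+2-2\mu)/D\geq\mu$. If $s\geq4$, then $D\geq7$ and
$$\alpha\geq1-\frac8{7s}>\frac{s+1}{s+4}\geq\frac N{d+2}>\mu.$$
If $s=2$, then $\mu<3/(x+2)<1/2$, so $x>9/2$ and $\mu<6/13$. Hence
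$$\frac{\alpha(D+2-2\mu)}D\geq\frac{D^2-1}{2D^2}\geq\frac{12}{25}>\mu.$$

(c) By \eqref{mu}, $N-\mu D=1-(1-\mu)^2+\mu\kappa$, and $\kappa<1/s$.

(d) The bounds on $\mu$ follow from $\mu(d+3-\mu)<N$. If $\mu<1/2$, then $\mu\kappa<1/4<(1-\mu)^2$. If $k=3$, then $\mu\kappa<3/20<4/25<(1-\mu)^2$. In both cases, the identity in (c) gives $N-\mu D<1$. \qed

\end{document}
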